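\documentclass[11pt,english]{smfart}

\usepackage{smfthm}
\usepackage{smfenum}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\renewcommand{\phi}{\varphi}

\newcommand{\etplus}{\widetilde{\mathbf{E}}^+}
\newcommand{\atplus}{\widetilde{\mathbf{A}}^+}
\newcommand{\amax}{\mathbf{A}_{\mathrm{max}}}
\newcommand{\bmax}{\mathbf{B}_{\mathrm{max}}}
\newcommand{\bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\bdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\dst}{\mathbf{D}_{\mathrm{st}}}

\title{Limits of crystalline periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\alttitle{Limites de p\'eriodes cristallines}

\begin{document}

\frontmatter

\begin{abstract}
We give a short proof that a $p$-adic limit of crystalline representations with bounded
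Hodge-Tate weights is crystalline. The proof allows any $p$, any ramification and any perfect
residue field, and it extends to semistable representations. It uses no
$(\phi,\Gamma)$-modules, Wach modules, Kisin modules or Sen theory. The main point is a
consequence of Ax's lemma: for any representation, the Frobenius of an approximate crystalline
period is close to a true period.
\end{abstract}

\begin{altabstract}
Nous donnons une preuve courte du th\'eor\`eme sur les limites de repr\'esentations
cristallines, ou semi-stables, sans hypoth\`ese sur $p$ ni sur la ramification. Elle repose sur
une cons\'equence du lemme d'Ax: le Frobenius d'une p\'eriode cristalline approch\'ee est proche
d'une vraie p\'eriode.
\end{altabstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\mainmatter

\section*{Introduction}
Fix a prime $p$ and a complete discretely valued field $K$ of characteristic $0$, whose residue
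field $k$ is perfect of characteristic $p$. Write $W=W(k)$ and $F=W[1/p]$. This note gives a
direct proof of the following statement, which was conjectured by Fontaine \cite{Fo97}.

\begin{theo}\label{main}
Let $T$ be a $\Zp$-representation of $G_K$ and let $a\leq b$ be integers. Suppose that for every
$i\geq 1$ there is a crystalline $\Zp$-representation $T_i$ of $G_K$, with Hodge-Tate weights in
$[a;b]$, such that $T/p^i\simeq T_i/p^i$. Then $T$ is crystalline, with Hodge-Tate weights in
$[a;b]$.
\end{theo}

For $K=F$ and $b-a$ small compared with $p$, the result comes from Fontaine-Laffaille theory
\cite{FL82}, and Breuil \cite{Br99} obtained a semistable version. For $K=F$ and any $[a;b]$, it
is the main theorem of Berger's paper \cite{Be02}. His proof rests on Colmez's finite height
theorem \cite{Co99}, on Wach's criterion \cite{Wa96} and on Sen theory. Liu \cite{Li07} treated
every $K$, as well as the semistable case, by means of Kisin's modules \cite{Ki06}. Berger and
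Colmez \cite{BC08} proved a version for families, using Sen's method and $p$-adic monodromy. Gao
\cite{Ga19} has since allowed the weights to grow slowly, and Min \cite{Mi26} carries out a
similar passage to the limit with prismatic $F$-crystals.

We take the limit of the periods themselves. Let $\amax$ be the usual integral ring of
crystalline periods (its definition is recalled in \S\ref{notation}), and put
$M(T)=(\amax\otimes_{\Zp}T)^{G_K}$. The argument has two steps, and neither of them assumes that
any representation is crystalline. The first step is a finiteness statement.

\begin{prop}\label{introfinite}
For every open subgroup $H$ of $G_K$ and every $n\geq 1$, the map
$\phi:(\amax/p^{5n})^H\ra\amax/p^n$ has an image of finite length over $W$.
\end{prop}

Indeed, Frobenius modulo $p^n$ only sees $2n$ graded pieces of $\amax$. Each of them is a copy of
$\OO_\CC$, where Ax's lemma \cite{Ax70} describes the elements that are almost invariant. The
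second step is a Mittag-Leffler argument, which turns this finiteness into a lifting theorem.

\begin{theo}\label{introlift}
Let $T$ be any $\Zp$-representation of $G_K$ and let $n\geq 1$. There is an $m\geq n$ such that
for every $x\in(\amax/p^m\otimes_{\Zp}T)^{G_K}$, the class of $\phi(x)$ modulo $p^n$ comes from
$M(T)$.
\end{theo}

Theorem \ref{main} follows at once. The periods of $T_m$ are periods of $T$ modulo $p^m$, and the
bound on the weights prevents $\phi$ from making them small. So $M(T)$ has full rank. The same
argument handles semistable representations, as we explain in the last section.

The closest idea that we know of is in Kisin's interpolation of crystalline periods \cite{Ki03},
where an eigenvector of Frobenius of bounded slope is controlled by its image in $\bdR^+/t^j$ for
$j$ large. Our first step is a torsion form of that principle, with Ax's lemma in place of Sen
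theory. The use of the contracting property of Frobenius goes back to Dwork. We do not know of an
earlier statement of Proposition \ref{introfinite} or Theorem \ref{introlift}.

\begin{rema}
For $K=F$, Theorem \ref{main} gives the limit theorem of \cite{Be02} exactly as it is stated
there. The journal version \cite{Be04} and \cite{Li07} also cover the weaker hypothesis that
$T/p^i$ is a subquotient of a crystalline representation of arbitrary dimension with weights in
$[a;b]$. We do not reprove that variant, since our argument uses a bound on the rank of the $T_i$.
The integer $m$ of Theorem \ref{introlift} is not effective.
\end{rema}

\section{Background and notation}\label{notation}
This section collects the facts that we quote. Let $\CC$ be the completion of an algebraic closure
$\overline{K}$ of $K$, with the valuation $v_p$ normalized by $v_p(p)=1$. The cyclotomic character
is denoted by $\chi$ and has Hodge-Tate weight $1$. A $\Zp$-representation $T$ is a free
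$\Zp$-module of finite rank $d$ with a continuous linear action of $G_K$. We set $V=T[1/p]$, and
call $T$ crystalline when $V$ is. All tensor products are over $\Zp$.

\subsection{The rings $\atplus$ and $\amax$}
We refer to \cite{Fo94a} and \cite[III.2]{Co98} for these constructions. Let
$\etplus=\varprojlim_{x\mapsto x^p}\OO_\CC$ and $\atplus=W(\etplus)$. The domain $\atplus$ carries
an action of $G_K$, a bijective Frobenius $\phi$ commuting with it, and a $W$-linear equivariant
surjection of rings $\theta:\atplus\ra\OO_\CC$. Let $\eps=(1,\zeta_p,\zeta_{p^2},\dots)$ be a
compatible system of primitive roots of unity, and put
\[ \pi=[\eps]-1,\qquad \pi_1=\phi^{-1}(\pi),\qquad \omega=\pi/\pi_1 . \]
Then $\omega$ generates $\ker\theta$. For $g\in G_K$ we have $g(\pi)=(1+\pi)^{\chi(g)}-1$, so
that $\theta(g(\pi)/\pi)=\chi(g)$. As $\theta(\pi_1)=\zeta_p-1\neq 0$, it follows that
\begin{equation}\label{gomega}
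\theta(g(\omega)/\omega)=\chi(g)\qquad\text{if $g$ fixes $\zeta_p$.}
\end{equation}

The subring $R=\atplus[\omega/p]$ of $\atplus[1/p]$ is stable under $G_K$ and $\phi$, and $\amax$
is its $p$-adic completion. Thus $\amax$ has no $p$-torsion and $\amax/p^n=R/p^n$. One sets
$\bmax^+=\amax[1/p]$ and $\bmax=\bmax^+[1/t]$, where $t=\log[\eps]\in\amax$. Frobenius is
injective on $\bmax$, and $\bcris^+\subset\bmax^+\subset\bdR^+$ and $\phi(\bmax)\subset\bcris$.

\subsection{The module $M(T)$}\label{facts}
We need three basic facts about a single representation $V$ of dimension $d$.
\begin{enumerate}
\item[(A)] The $F$-vector space $\dcris(V)=(\bcris\otimes V)^{G_K}=(\bmax\otimes V)^{G_K}$ has
dimension at most $d$, and $\phi$ is bijective on it. By definition, $V$ is crystalline when the
dimension is $d$ (\cite[\S 5]{Fo94b}, \cite[III.2]{Co98}).
\item[(B)] Let $V$ be crystalline with Hodge-Tate weights $h_1,\dots,h_d$. The determinant of
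$\phi$ on $\dcris(V)$ has valuation $-\sum h_j$. Moreover $\dcris(V)\subset\bdR^+\otimes V$ if and
only if all the $h_j$ are $\leq 0$ (\cite[\S 3 and \S 5.4]{Fo94b}).
\item[(C)] If $x\in\bcris$ and $\phi^n(x)\in\bdR^+$ for all $n\geq 0$, then
$\phi^2(x)\in\bcris^+$ (\cite[Theorem 5.3.7]{Fo94a}).
\end{enumerate}
Recall that $M(T)=(\amax\otimes T)^{G_K}$. This $W$-module is stable under $\phi$, which acts on
the first factor.

\begin{lemm}\label{lattice}
Let $T$ be a $\Zp$-representation of rank $d$.
\begin{enumerate}
\item The $W$-module $M(T)$ is free of rank at most $d$, and $M(T)/p^n$ injects into
$\amax/p^n\otimes T$ for all $n$.
\item If $M(T)$ has rank $d$, then $T$ is crystalline with weights $\leq 0$.
\item If $T$ is crystalline with weights in $[-r;0]$, then $M(T)$ has rank $d$ and
$p^{dr}M(T)\subset\phi(M(T))$.
\end{enumerate}
\end{lemm}

\begin{proof}
The module $\amax\otimes T$ is the unit ball for a norm on the $F$-vector space
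$\bmax^+\otimes V$. Hence $M(T)$ is the unit ball of the subspace $(\bmax^+\otimes V)^{G_K}$, which
has dimension at most $d$ by (A), and so $M(T)$ is a lattice in that subspace. If $p^ny$ is
invariant, with $y\in\amax\otimes T$, then so is $y$. This proves (1), and (2) follows from (A) and
(B).

In the situation of (3), the space $\dcris(V)$ is stable under $\phi$ and contained in
$\bdR^+\otimes V$. Applying (C) to coordinates in a basis of $V$ gives
$\dcris(V)=\phi^2(\dcris(V))\subset\bmax^+\otimes V$. So $M(T)$ is a lattice in $\dcris(V)$. The
length of $M(T)/\phi(M(T))$ is the valuation of $\det\phi$, which is at most $dr$ by (B).
\end{proof}

\subsection{Ax's lemma}
Let $L$ be a finite extension of $K$ and let $x\in\overline{K}$ satisfy $v_p(g(x)-x)\geq m$ for all
$g\in G_L$. Ax's lemma \cite{Ax70} states that there is a $y\in L$ with
$v_p(x-y)\geq m-p/(p-1)^2$. We use it in the following form.

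\begin{lemm}\label{ax}
For $m\geq 2$, the $W$-module $p^2\cdot(\OO_\CC/p^m)^{G_L}$ is finitely generated.
\end{lemm}

\begin{proof}
Represent an invariant class by $x\in\OO_{\overline{K}}$. Since $p/(p-1)^2\leq 2$, there is a
$y\in\OO_L$ with $p^2x\equiv p^2y \bmod p^m$. So our module lies in $\OO_L/p^m$, and $\OO_L$ is
finite over $W$.
\end{proof}

\section{The map $\phi:(\amax/p^m)^H\ra\amax/p^n$}
The goal of this section is Proposition \ref{introfinite}.

\subsection{A filtration on $\phi(R)$}
Since $\phi$ is an automorphism of $\atplus$ and $\phi(\omega)\equiv\omega^p \bmod p\atplus$, it
maps $R$ isomorphically onto $S=\atplus[\omega^p/p]$. For $i,j\geq 0$, put
\[ e_j=\frac{\omega^j}{p^{\lfloor j/p\rfloor}}\qquad\text{and}\qquad
S_i=\sum_{j\geq i}\atplus\, e_j . \]
Then $S=S_0\supset S_1\supset\cdots$. Each $S_i$ is stable under $G_K$, because
$g(\omega)\in\omega\atplus$.

\begin{lemm}\label{filtration}
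The filtration $(S_i)_i$ has the following properties.
\begin{enumerate}
\item $S_{2n}\subset p^nR$ for all $n\geq 0$.
\item The map $\theta_i:x\mapsto\theta(x/e_i)$ induces an isomorphism of $W$-modules
$S_i/S_{i+1}\simeq\OO_\CC$. If $g\in G_K$ fixes $\zeta_p$, then
$\theta_i(g(x))=\chi(g)^i\,g(\theta_i(x))$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $e_j=p^{j-\lfloor j/p\rfloor}(\omega/p)^j$ and $j-\lfloor j/p\rfloor\geq j/2$, whence (1).

For (2), note that $S_i\subset e_i\atplus[1/p]$, so $\theta_i$ is defined on $S_i$. It vanishes on
$S_{i+1}$ and sends $ae_i$ to $\theta(a)$, so its image is $\OO_\CC$. If $\theta(a)=0$, then $ae_i$
is a multiple of $\omega e_i$, which is either $e_{i+1}$ or $pe_{i+1}$. The kernel is therefore
$S_{i+1}$. The last formula follows from (\ref{gomega}).
\end{proof}

\subsection{Finiteness of the image}

\begin{proof}[Proof of Proposition \ref{introfinite}]
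Put $m=5n$. Shrinking $H$ only enlarges the image, so we may assume that $H=G_L$, where $L$ is a
finite extension of $K$ containing $\zeta_{p^m}$. Frobenius maps $(\amax/p^m)^H=(R/p^m)^H$
bijectively onto $(S/p^m)^H$. We must therefore show that the image of $(S/p^m)^H$ in $R/p^n$,
under the map induced by $S\subset R$, is finitely generated over $W$.

Let $X_i=(S_i/p^mS_i)^H$. The ring $\OO_\CC$ has no $p$-torsion and $\chi\equiv 1\bmod p^m$ on $H$.
Hence Lemma \ref{filtration} (2) gives exact sequences
\[ 0\ra X_{i+1}\ra X_i\ra(\OO_\CC/p^m)^H . \]
By Lemma \ref{ax}, there are finitely generated submodules $Y_i\subset X_i$ such that
$p^2X_i\subset Y_i+X_{i+1}$. Combining these inclusions, we get
\[ p^{4n}X_0\subset Y_0+\cdots+Y_{2n-1}+X_{2n} . \]
Thus, if $\Lambda=S/S_{2n}$, the image of $p^{4n}X_0$ in $\Lambda/p^{5n}$ is finitely generated.

Now $\Lambda$ is a successive extension of copies of $\OO_\CC$, so it has no $p$-torsion.
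Multiplication by $p^{4n}$ therefore embeds $\Lambda/p^n$ in $\Lambda/p^{5n}$, and it identifies
the image of $X_0$ in the former with the image of $p^{4n}X_0$ in the latter. So the image of $X_0$
in $\Lambda/p^n$ is finitely generated. By Lemma \ref{filtration} (1), the map $S\ra R/p^n$
factors through $\Lambda/p^n$, and the proof is complete.
\end{proof}

\section{Taking the limit}

\subsection{The image of $M(T)$ in $(\amax/p^n\otimes T)^{G_K}$}

\begin{proof}[Proof of Theorem \ref{introlift}]
For $m\geq n$, let $E_{m,n}$ be the image of
\[ \phi:(\amax/p^m\otimes T)^{G_K}\ra(\amax/p^n\otimes T)^{G_K} . \]
It is a $W$-submodule, since $\phi$ is bijective on $W$, and it decreases as $m$ grows. Let $H$ be
an open subgroup acting trivially on $T/p^{5n}$. Then $(\amax/p^{5n}\otimes T)^{G_K}$ lies in a sum
of $d$ copies of $(\amax/p^{5n})^H$, so $E_{5n,n}$ has finite length by Proposition
\ref{introfinite}. Consequently $E_{m,n}$ takes a constant value $E_n$ for $m$ large.

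For $m>n$, reduction modulo $p^n$ maps $E_{m,n+1}$ onto $E_{m,n}$. Taking $m$ large shows that it
maps $E_{n+1}$ onto $E_n$. Every element of $E_n$ therefore lifts to
\[ \varprojlim_j E_j\subset\varprojlim_j(\amax/p^j\otimes T)^{G_K}=M(T) . \]
Any $m$ such that $E_{m,n}=E_n$ has the required property.
\end{proof}

\subsection{The rank of $M(T)$}\label{rank}

\begin{proof}[Proof of Theorem \ref{main}]
After twisting by $\chi^{-b}$, we may assume that $[a;b]=[-r;0]$. Let $d$ be the rank of $T$, which
is also that of every $T_i$, and put $c=dr$. Take the integer $m$ given by Theorem \ref{introlift}
for $T$ and $n=c+1$, and identify $T_m/p^m$ with $T/p^m$. By Lemma \ref{lattice} (1), both
$M(T)/p^{c+1}$ and $M(T_m)/p^{c+1}$ are submodules of $\amax/p^{c+1}\otimes T$.

Each $x\in M(T_m)$ reduces to an element of $(\amax/p^m\otimes T)^{G_K}$, so the class of
$\phi(x)$ lies in $M(T)/p^{c+1}$. By Lemma \ref{lattice} (3), the module $M(T_m)$ has rank $d$ and
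$\phi(M(T_m))$ contains $p^cM(T_m)$. Hence
\[ k^d\simeq p^cM(T_m)/p^{c+1}M(T_m)\subset M(T)/p^{c+1} . \]
The part of $M(T)/p^{c+1}$ killed by $p$ has dimension equal to the rank of $M(T)$, so this rank
is $d$. By Lemma \ref{lattice} (2), $T$ is crystalline with weights $\leq 0$. The same result,
applied to the duals of $T$ and of the $T_i$ twisted by $\chi^{-r}$, shows that the weights of $T$
are $\geq -r$.
\end{proof}

\begin{rema}
The bound on the weights served to control $\det\phi$, and one can assume such a control instead.
Let the $T_i$ be arbitrary representations with $T_i/p^i\simeq T/p^i$. Suppose that each
$M(T_i)[1/p]$ has a $\phi$-stable subspace $D_i$ of dimension $s$ on which $v_p(\det\phi)\leq c$.
The argument above, with $M(T_m)\cap D_m$ in place of $M(T_m)$, shows that $M(T)$ has rank at least
$s$. This is an analogue for sequences of the interpolation result of \cite{Ki03}.
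\end{rema}

\section{The semistable case}
We end by showing that the method also gives the following case of Liu's theorem \cite{Li07}.

\begin{theo}
Theorem \ref{main} remains true with ``crystalline'' replaced by ``semistable'' throughout.
\end{theo}

\begin{proof}
Recall from \cite{Fo94a,Fo94b} that $\mathbf{B}_{\mathrm{st}}=\bcris[u]$ is a polynomial ring
embedded in $\bdR$, with $u\in\bdR^+$. One has $\phi(u)=pu$ and $g(u)=u+\kappa(g)t$, where
$\kappa:G_K\ra\Zp$ is a continuous cocycle. Facts (A) and (B) hold for
$\dst(V)=(\bcris[u]\otimes V)^{G_K}=(\bmax[u]\otimes V)^{G_K}$ and semistable representations. The
derivation $\partial=d/du$ preserves $\dst(V)$ and is nilpotent on it.

Let $d$ be the rank of $T$, and replace $\amax$ by $A=\bigoplus_{j<d}\amax\, u^j$, including in the
definition of $M(\cdot)$. This module is $p$-adically complete, has no $p$-torsion, and is stable
under $G_K$ and $\phi$. The proofs of Theorems \ref{introlift} and \ref{main} then apply unchanged,
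provided that we check Proposition \ref{introfinite} for $A$ and Lemma \ref{lattice} for
representations of rank $d$.

For Proposition \ref{introfinite}, shrink $H$ so that $\kappa(H)\subset p^{5n}\Zp$. Then $H$ fixes
each $u^j$ modulo $p^{5n}$, so $(A/p^{5n})^H=\bigoplus_{j<d}(\amax/p^{5n})^Hu^j$. Frobenius acts by
$p^j\phi$ on the coefficient of $u^j$, and we are reduced to the case of $\amax$.

In Lemma \ref{lattice}, the only new point is the inclusion $\dst(V)\subset A\otimes V$, for $V$
semistable of dimension $d$ with weights $\leq 0$. Let $x\in\dst(V)$. As $\partial^dx=0$, we can
write $x=\sum_{j<d}x_ju^j$ with $x_j\in\bcris\otimes V$. Every $\partial^jx$ lies in
$\dst(V)\subset\bdR^+\otimes V$, and $u\in\bdR^+$. Descending induction on $j$ then gives
$x_j\in\bdR^+\otimes V$. The same reasoning applied to $\phi^n(x)$ gives
$\phi^n(x_j)\in\bdR^+\otimes V$ for all $n\geq 0$. By (C), $\phi^2(x)\in A\otimes V$. This suffices,
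since $\phi$ is bijective on $\dst(V)$.
\end{proof}

\backmatter

\end{document}
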